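\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}

\title{Flow representations of sum- and max-infinitely divisible processes on infinite-dimensional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

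\begin{abstract}
A stationary, stochastically continuous, sum- or max-infinitely divisible process on $\R^d$ is known to be generated by an essentially unique measure-preserving flow. We show that a Polish group can replace $\R^d$ exactly when it has Mackey's point realization property, and we give a new sufficient condition for this property. The condition holds for nuclear Fr\'echet spaces, for the group of smooth diffeomorphisms of a compact manifold, and for the groups $C^\infty(M,S)$ with $S$ a compact Lie group. The last case proves a conjecture of Moore and Solecki. On all these groups the flow can be taken continuous, on a locally compact space with a Radon measure. For separable Fr\'echet spaces the result is sharp: the flow theorem holds if and only if the space is nuclear. We also construct a process that is generated by a flow but by no Radon flow. It is indexed by a L\'evy group with a free Borel action preserving a $\sigma$-finite measure, which answers a question of Glasner, Tsirelson and Weiss.
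\end{abstract}

\noindent\emph{Keywords:} infinitely divisible process; L\'evy group; max-infinitely divisible process; measure-preserving flow; nuclear space; point realization; spectral representation.

\section{Introduction}

An infinitely divisible (i.d.) process without Gaussian component is, in law, a compensated sum over the atoms of a Poisson process. A max-infinitely divisible (max-i.d.) process is a supremum over such atoms; see \cite{Mar,BHK}. In both cases the process $\{X(t)\}$ is encoded by functions $f_t$ on the measure space that carries the Poisson process. Kabluchko and Stoev \cite{KS} showed that there is an essentially unique minimal family of such functions. They deduced that, for a stationary and stochastically continuous process on $\R^d$, all the $f_t$ arise from one function by composition with a measure-preserving flow \cite[Theorems 3.1 and 3.5]{KS}. As in Rosi\'nski's theory of stable processes \cite{Ros95}, the flow is an invariant by which the process can be classified.

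Their proof has two steps. First, uniqueness yields transformations $T_t$ that obey the group law outside null sets, which depend on the group elements. Second, Mackey's point realization theorem \cite{Mac} replaces these by an action defined at every point. The first step works for every Polish group $G$. The second rests on Haar measure and can fail without it. For an i.d. process one can always let $G$ shift the L\'evy measure on $\R^G$ (see \cite{Ros18,AR26}), but for uncountable $G$ this space is not standard Borel and the action is not jointly measurable.

Mackey's theorem for probability-preserving actions was extended to closed subgroups of the infinite symmetric group by Glasner and Weiss \cite{GW}, and to isometry groups of locally compact separable metric spaces by Kwiatkowska and Solecki \cite{KwS}. Avraham-Re'em and Roy \cite{AR} record the latter as the largest class of Polish groups for which it is known. Hoareau and Le Ma\^itre \cite{HL} treated infinite measures for the same class. In the negative direction, Glasner, Tsirelson and Weiss \cite{GTW} proved that probability-preserving Borel actions of L\'evy groups are trivial, and Moore and Solecki \cite{MS} showed that point realization fails for $C(M,U(1))$ when $M$ is an uncountable compact metric space. Two problems were left open in these papers. Moore and Solecki \cite[Section 4]{MS} conjectured that point realization holds for $C^\infty(M,S)$, where $M$ is a manifold and $S$ a compact Lie group. Glasner, Tsirelson and Weiss \cite[Question 1.2]{GTW} asked whether a L\'evy group can have a nontrivial nonsingular Borel action. Avraham-Re'em and Peterzil \cite{AP} recently excluded such actions for most of the standard L\'evy groups.

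In this paper we extend the flow theorem of \cite{KS} to groups satisfying a quasi-invariance condition, called Condition Q (Theorem \ref{t:main}). It holds for the groups of Kwiatkowska and Solecki, and also for nuclear Fr\'echet spaces, diffeomorphism groups and the groups $C^\infty(M,S)$. In particular, the Moore--Solecki conjecture is true. We then determine how far the flow theorem can go. It holds on a Polish group if and only if the group has the point realization property (Theorem \ref{t:iff}), and on a separable Fr\'echet space if and only if the space is nuclear (Theorem \ref{t:frechet}). Finally, we answer the question of Glasner, Tsirelson and Weiss in the affirmative, even with an invariant $\sigma$-finite measure (Theorem \ref{t:levy}).

Like \cite{GTW,HL}, we obtain point realizations from functions whose translates vary continuously in $L^\infty$. The new step is the construction of such functions. We average against a quasi-invariant measure on an auxiliary space, typically a completion of $G$. Shimomura \cite{Shi} used averages of this kind to produce smooth vectors for representations that extend to the completion. Here no extension is assumed. We replace the missing translates by points of least norm in convex hulls, a device that appears for a single convex hull in \cite{HL}.

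\emph{The material is arranged as follows.} Section \ref{s:spec} recalls spectral representations. Section \ref{s:flow} states the general results on flows, and Section \ref{s:ex} treats particular index groups. The longer proofs are collected in Section \ref{s:proofs}.

\section{Spectral representations of i.d. and max-i.d. processes}\label{s:spec}

Unless stated otherwise, measure spaces $(\Omega,\BB,\mu)$ are \emph{$\sigma$-finite Borel spaces}, that is, standard Borel spaces with a $\sigma$-finite measure. Isomorphisms between them are understood modulo null sets. Let $\Pi_\mu=\{U_i\}$ be a Poisson process with intensity $\mu$.

In the max-i.d. case the integrands form the space $\LL^\vee$ of functions $f\ge0$ with $\mu\{f>a\}<\infty$ for all $a>0$, and $I(f)=\sup_i f(U_i)$, where $\sup\emptyset=0$. In the i.d. case they form the space $\LL^+$ of functions with $\int 1\wedge f^2\,d\mu<\infty$, and
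\[
I(f)=\lim_{\varepsilon\downarrow0}\Big(\sum_{i:\,|f(U_i)|>\varepsilon}f(U_i)-\int_{\{|f|>\varepsilon\}}(-1)\vee(f\wedge1)\,d\mu\Big).
\]
As in \cite{KS}, max-i.d. processes are normalized by $\operatorname{essinf}X(t)=0$, and i.d. processes have no Gaussian component. A family $\{f_t\}$ of integrands is a \emph{spectral representation} of $X$ if $X$ has the finite-dimensional laws of $\{I(f_t)+c(t)\}$. Here $c$ is deterministic, and $c=0$ in the max-i.d. case. The representation has \emph{full support} if there is no set of positive measure on which every $f_t$ vanishes a.e. It is \emph{minimal} if, in addition, the $f_t$ generate $\BB$ modulo null sets.

We use the following results of \cite{KS} (Theorems 2.8, 2.11, 2.14, 2.17, Propositions 2.3, 2.16 and Remark 2.18 there).

\begin{theorem}[Kabluchko and Stoev]\label{t:KS}
Let $X$ be a stochastically continuous max-i.d. or i.d. process indexed by a separable metric space.
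\begin{enumerate}
\item[(i)] $X$ has a minimal representation $\{f_t\}$ on a $\sigma$-finite Borel space $(\Omega,\mu)$.
\item[(ii)] If $\{f_t'\}$ is a representation of full support on $(\Omega',\mu')$, there is a measure-preserving map $\Phi:\Omega'\to\Omega$ with $f'_t=f_t\circ\Phi$ a.e. for every $t$. If $\{f'_t\}$ is minimal, then $\Phi$ is an isomorphism and is unique modulo null sets.
\item[(iii)] In every representation, $t\mapsto f_t$ is continuous in measure.
\end{enumerate}
Conversely, if a family of integrands is continuous in $L^2(\mu)$, then $\{I(f_t)\}$ is stochastically continuous.
\end{theorem}

\section{Flow representations on Polish groups}\label{s:flow}

\subsection{Flows and near-flows}

Let $G$ be a Polish group with identity $e$. A process on $G$ is \emph{stationary} if the law of $\{X(st),t\in G\}$ does not depend on $s\in G$. To shorten statements, we call a stationary and stochastically continuous max-i.d. or i.d. process \emph{admissible}.

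\begin{definition}
A \emph{near-flow} on $(\Omega,\mu)$ is a family $\{T_t\}_{t\in G}$ of automorphisms such that $T_sT_t=T_{st}$ a.e. for all $s,t$, and such that the unitary representation $\pi_tf=f\circ T_t^{-1}$ on $L^2(\mu)$ is strongly continuous. A \emph{flow} is a Borel action $G\times\Omega\to\Omega$ that preserves $\mu$; here the group law holds at every point. A flow is \emph{Radon} if $\Omega$ is a locally compact Polish space, the action is jointly continuous, and $\mu$ is finite on compact sets.
\end{definition}

Every flow is a near-flow, by Lemma \ref{l:cont}. Two near-flows are \emph{isomorphic} if some isomorphism $\Phi$ satisfies $\Phi\circ T_t=T'_t\circ\Phi$ a.e. for every $t$. The group $G$ has the \emph{Mackey property} if every near-flow on a probability space is isomorphic to a flow.

A process is \emph{generated} by a near-flow if it has a representation of full support with constant $c$ and
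\begin{equation}\label{e:rep}
f_t=f_e\circ T_t^{-1}\qquad\text{a.e., for every }t\in G.
\end{equation}
For a flow we then speak of a \emph{flow representation}. If $f_e\in L^2(\mu)$ is positive, then \eqref{e:rep} defines both an admissible max-i.d. process and an admissible i.d. process.

With the group law required only almost everywhere, the argument of \cite{KS} needs no assumption on $G$.

\begin{proposition}\label{p:near}
Let $X$ be an admissible process on a Polish group.
\begin{enumerate}
\item[(i)] Its minimal representation has the form \eqref{e:rep} for a near-flow $T$, which can be chosen jointly measurable in $(t,\omega)$.
\item[(ii)] If $X$ is also generated by a near-flow $T'$, then the map $\Phi$ of Theorem \ref{t:KS}(ii) satisfies $\Phi\circ T'_t=T_t\circ\Phi$ a.e. for every $t$.
\end{enumerate}
\end{proposition}

\subsection{Existence and uniqueness}

Our hypothesis is a weak substitute for Haar measure.

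\begin{definition}
$G$ satisfies \emph{Condition Q} if for every neighborhood $V$ of $e$ there are a Borel action of $G$ on a standard Borel space $Z$, a quasi-invariant $\sigma$-finite measure $m$ on $Z$, and a Borel set $A$ such that
\[
m(A)>0\qquad\text{and}\qquad A\cap tA=\emptyset\quad\text{for all }t\notin V.
\]
\end{definition}

The space $Z$ is allowed to depend on $V$, and this freedom is what admits infinite-dimensional groups. Our main result is the following.

\begin{theorem}\label{t:main}
Let $G$ satisfy Condition Q. Then every near-flow of $G$ is isomorphic to a Radon flow, and every admissible process on $G$ has a minimal representation by a Radon flow. Any two minimal flow representations of the process are related by an isomorphism of the flows that matches the functions $f_e$. This isomorphism is unique modulo null sets.
\end{theorem}

\subsection{A necessary and sufficient condition}

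The next theorem shows that Mackey's theorem cannot be bypassed, even by allowing non-minimal representations.

\begin{theorem}\label{t:iff}
For a Polish group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every admissible max-i.d. process on $G$ has a flow representation.
\item[(ii)] Every admissible i.d. process on $G$ has a flow representation.
\item[(iii)] Every admissible process on $G$ has a minimal representation by a Radon flow.
\item[(iv)] $G$ has the Mackey property.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not have an intrinsic description of all these groups. Condition Q is not necessary in general, because there are groups without nontrivial unitary representations \cite{Ban}, and these satisfy (iv) vacuously. We also do not know whether every Lie group modelled on a nuclear Fr\'echet space satisfies (iv).
\end{remark}

\section{Examples of index groups}\label{s:ex}

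\begin{lemma}\label{l:test}
\begin{enumerate}
\item[(i)] A Polish group that embeds, as a topological group, in a countable product of groups satisfying Condition Q satisfies Condition Q.
\item[(ii)] Suppose that every neighborhood of $e$ contains a set $j^{-1}(W)$, where $j:G\to H$ is a continuous homomorphism into a Polish group, $W$ is a neighborhood of the identity in $H$, and $H$ carries a nonzero $\sigma$-finite measure that is quasi-invariant under left translations by $j(G)$. Then $G$ satisfies Condition Q.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A basic neighborhood involves finitely many factors. Take the product of the corresponding triples $(Z,m,A)$ and restrict the action.

(ii) Choose an open $W_0\ni e$ with $W_0W_0^{-1}\subset W$. Countably many right translates of $W_0$ cover $H$, so one of them, $A=W_0h$, has positive measure. If $A\cap j(t)A\ne\emptyset$, then $j(t)\in W_0W_0^{-1}$.
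\end{proof}

\subsection{Isometry groups}

Locally compact Polish groups satisfy Condition Q by Lemma \ref{l:test}(ii). More generally, Theorem \ref{t:main} contains the point realization theorems of \cite{KwS} and \cite[Theorem D]{HL}.

\begin{proposition}
The isometry group of a locally compact separable metric space satisfies Condition Q.
\end{proposition}

\begin{proof}
Let $W$ be a symmetric open neighborhood of $e$ with $W^3\subset V$. By \cite[Theorem 1.2]{KwS}, $W$ contains a closed subgroup $H$ such that $Z=G/H$ is locally compact and the normalizer $N$ of $H$ is open. Thus $Z$ is a countable disjoint union of translates of the locally compact group $N/H$. The translates of left Haar measure add up to an invariant measure $m$. The set $A=WH/H$ is open, so $m(A)>0$, and $A\cap tA\neq\emptyset$ implies $t\in WHW\subset V$.
\end{proof}

\subsection{Fr\'echet spaces}

For locally convex index spaces we obtain a complete answer.

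\begin{theorem}\label{t:frechet}
For the additive group of a separable real Fr\'echet space $E$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is nuclear;
\item[(ii)] $E$ satisfies Condition Q;
\item[(iii)] the conditions of Theorem \ref{t:iff} hold.
\end{enumerate}
If $E$ is not nuclear, there are $\xi_j\in E'$ such that the admissible max-i.d. and i.d. processes with spectral functions
\begin{equation}\label{e:cos}
f_t(\theta,\varphi)=2+\cos\Big(\varphi-\sum_j\theta_j\xi_j(t)\Big)
\end{equation}
have no flow representation. Here $\mu$ is the law of independent standard Cauchy variables $\theta_j$ and an independent uniform angle $\varphi$.
\end{theorem}

Thus the flow theorem holds on the Schwartz space and fails on every infinite-dimensional separable Banach space. The implication (i)$\Rightarrow$(ii) uses the Gaussian measures of \cite{GV}. The counterexample is in the spirit of the converse to Minlos' theorem \cite{Mus}.

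\subsection{Diffeomorphism groups and current groups}

Manifolds are smooth, second countable and without boundary. The groups below carry the topology of locally uniform convergence of all derivatives.

\begin{theorem}\label{t:diff}
The following groups satisfy Condition Q:
\begin{enumerate}
\item[(i)] the group $\Diff(M)$ of smooth diffeomorphisms of a compact manifold $M$, and its closed subgroups;
\item[(ii)] the group $C^\infty(M,S)$, for any manifold $M$ and any compact Lie group $S$.
\end{enumerate}
\end{theorem}

The quasi-invariant measures needed for (i) are due to Shavgulidze \cite{Sha}; see also \cite{Shi}. In Section \ref{ss:diff} we prove the version of his construction that we use. Theorems \ref{t:main} and \ref{t:diff} give the conjecture of \cite{MS}.

\begin{corollary}
For every manifold $M$ and every compact Lie group $S$, the group $C^\infty(M,S)$ has the Mackey property.
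\end{corollary}

\subsection{A L\'evy group with a free flow}

By Theorem \ref{t:iff}, flows exist for all admissible processes on $G$ if and only if Radon flows do. For a single process the two properties differ.

A Polish group is a \emph{L\'evy group} if it has compact subgroups $K_1\subset K_2\subset\cdots$ with dense union whose Haar probability measures $\sigma_n$ concentrate. This means that $\sigma_n(VA_n)\to1$ whenever $V$ is a neighborhood of $e$ and $A_n\subset K_n$ are Borel sets with $\inf_n\sigma_n(A_n)>0$.

\begin{theorem}\label{t:levy}
There is an abelian L\'evy group $G$ with a free flow on a nonzero, non-atomic $\sigma$-finite Borel space. On this group there are admissible max-i.d. and i.d. processes that have a minimal flow representation but are generated by no Radon flow.
\end{theorem}

Any probability measure equivalent to the invariant measure is quasi-invariant, so Question 1.2 of \cite{GTW} has a positive answer. It was shown in \cite[Theorem 5]{AR} and \cite[Theorem E]{HL} that a continuous action of a L\'evy group on a Polish space, preserving a non-atomic locally finite measure, fixes almost every point. Theorem \ref{t:levy} shows that local finiteness cannot be dropped there, a point left open in \cite{HL}.

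\section{Proofs}\label{s:proofs}

\subsection{Near-flows}

We write $\|\cdot\|_{TV}$ for the total variation norm and $t_*\lambda$ for the image of a measure $\lambda$ under $t$.

\begin{lemma}\label{l:cont}
Let $m$ be a quasi-invariant $\sigma$-finite measure for a Borel action of $G$, and let $\lambda\ll m$ be finite. Then $\|t_*\lambda-\lambda\|_{TV}\to0$ as $t\to e$.
\end{lemma}

\begin{proof}
The set $W=\{t:\|t_*\lambda-\lambda\|_{TV}<\varepsilon\}$ is Borel, since the norm can be computed on a countable algebra of sets. The orbit of $\lambda$ lies in the separable space $L^1(m)$, so countably many left translates of $W$ cover $G$. By Pettis' theorem \cite[Theorem 9.9]{Kec}, $W^{-1}W$ is a neighborhood of $e$. On this set the norm is less than $2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:near}]
(i) The constant $c(t)$ is determined by the law of $X(t)$, so it does not depend on $t$. For each $s$, the family $\{f_{st}\}_{t\in G}$ is again a minimal representation. Theorem \ref{t:KS}(ii) gives a unique automorphism $T_s$ with $f_{st}=f_t\circ T_s^{-1}$ a.e. for all $t$. Uniqueness gives the group law.

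By minimality, the functions $F=\psi(f_{t_1},\dots,f_{t_n})$, with $\psi$ bounded, Lipschitz and zero near the origin, are dense in $L^2(\mu)$. By Theorem \ref{t:KS}(iii), $\pi_sF=\psi(f_{st_1},\dots,f_{st_n})\to F$ in measure as $s\to e$. These functions are uniformly bounded and their supports all have the same finite measure, so they converge in $L^2$. Thus $T$ is a near-flow. Now identify $\Omega$ with a Borel subset of $\R$ by an injective Borel function in $L^2(\mu)$. Then $t\mapsto T_t$ is continuous in measure, and so it has a jointly measurable modification.

(ii) For all $s,t$ we have, almost everywhere,
\[
f_t\circ T_s^{-1}\circ\Phi=f_{st}\circ\Phi=f'_{st}=f_t\circ\Phi\circ (T'_s)^{-1}.
\]
By minimality, countably many of the $f_t$ separate the points of a set of full measure.
\end{proof}

\subsection{Regular functions}

Given a near-flow, call $F\in L^2(\mu)\cap L^\infty(\mu)$ \emph{regular} if $\|\pi_tF-F\|_\infty\to0$ as $t\to e$. These are the square-integrable $G$-continuous functions of \cite{GTW}. The next lemma is due to \cite{GTW} for finite measures and to \cite[Theorem C]{HL} for non-atomic infinite measures. We include the short proof.

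\begin{lemma}\label{l:radon}
\begin{enumerate}
\item[(i)] If the regular functions are dense in $L^2(\mu)$, then the near-flow is isomorphic to a Radon flow.
\item[(ii)] For a flow on a probability space, the regular functions are dense in $L^2(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a countable $L^2$-dense set of regular functions, and let $\mathcal A$ be the closed subalgebra of $L^\infty(\mu)$ generated by their translates. It is separable and invariant. For $a\in\mathcal A$, the map $t\mapsto\pi_ta$ is norm continuous, and $\mu\{|a|>\delta\}<\infty$ for all $\delta>0$. The Gelfand transform $a\mapsto\hat a$ identifies $\mathcal A$ with $C_0(\widetilde\Omega)$, where $\widetilde\Omega$ is locally compact and Polish. The action $(\widetilde T_t\chi)(a)=\chi(\pi_t^{-1}a)$ on $\widetilde\Omega$ is jointly continuous.

Fix Borel versions of the elements of a countable dense $\mathbb Q$-subalgebra. For almost every $\omega$, evaluation at $\omega$ extends to a nonzero character $\Phi(\omega)$. Then $\hat a\circ\Phi=a$ a.e. for every $a\in\mathcal A$, and hence $\Phi\circ T_t=\widetilde T_t\circ\Phi$ a.e. The measure $\Phi_*\mu$ is invariant. It is finite on the open sets $\{|\hat a|>\delta\}$, which cover $\widetilde\Omega$. Since $\mathcal A$ generates $\BB$ modulo null sets and both spaces are standard, $\Phi$ is an isomorphism.

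(ii) By \cite[Theorem 2.6.6]{BK}, every Borel action admits an equivariant Borel injection into a continuous action on a compact metric space. Continuous functions on that space are regular and are dense in $L^2$.
\end{proof}

\begin{lemma}\label{l:transfer}
Given two near-flows, let $J:L^2(\mu)\to L^2(\mu')$ be an equivariant linear isometry with $\|J\phi\|_1\le C\|\phi\|_1$ for all $\phi\in L^1\cap L^2$. If the regular functions are dense in $L^2(\mu')$, then they are dense in $L^2(\mu)$.
\end{lemma}

\begin{proof}
The adjoint $J^*$ is surjective and equivariant. By duality, $\|J^*F\|_\infty\le C\|F\|_\infty$. Hence $J^*$ maps regular functions to regular functions.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:radon}(i), Proposition \ref{p:near} and Theorem \ref{t:KS}(ii), it suffices to show that for every near-flow the regular functions are dense in $L^2(\mu)$. They form a linear space, so it is enough to approximate a function $f\in L^2(\mu)$ with $0\le f\le1$.

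Fix $\varepsilon>0$ and apply Condition Q to
\[
V=\{t:\|\pi_tf-f\|_2\le\varepsilon\}.
\]
Let $\lambda\ll m$ be a probability measure carried by $A$, and let $D=\{s_1,s_2,\dots\}$ be a countable dense subgroup of $G$. For $z\in Z$ put
\[
D_z=\{s\in D:z\in sA\},\qquad K_z=\overline{\operatorname{conv}}\{\pi_sf:s\in D_z\}\subset L^2(\mu).
\]
Let $b(z)$ be the unique element of least norm in $K_z$, with $b(z)=0$ if $D_z$ is empty. Then $0\le b(z)\le1$ and $\|b(z)\|_2\le\|f\|_2$.

The map $b:Z\to L^2(\mu)$ is Borel. Indeed, define $b_n(z)$ in the same way from $D_z\cap\{s_1,\dots,s_n\}$. Each $b_n$ is a simple Borel map. If $D_z\neq\emptyset$, the norms of $b_n(z)$ tend to the least norm on $K_z$, so $b_n(z)\to b(z)$ by the parallelogram law.

For $s\in D$ we have $D_{sz}=sD_z$ and $K_{sz}=\pi_sK_z$. Since $\pi_s$ is unitary,
\begin{equation}\label{e:equiv}
b(sz)=\pi_sb(z),\qquad s\in D,\ z\in Z.
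\end{equation}
If $z\in A$, then $e\in D_z$. Moreover, every $s\in D_z$ satisfies $A\cap sA\ne\emptyset$, so $D_z\subset V$. Therefore $\|b(z)-f\|_2\le\varepsilon$ on $A$, and the Bochner integral
\[
F=\int_Z b(z)\,\lambda(dz)
\]
satisfies $0\le F\le1$ and $\|F-f\|_2\le\varepsilon$.

By \eqref{e:equiv}, $\pi_sF=\int b\,d(s_*\lambda)$ for $s\in D$. Hence, for $\phi\in L^1(\mu)\cap L^2(\mu)$,
\[
|\langle\pi_sF-F,\phi\rangle|\le\|s_*\lambda-\lambda\|_{TV}\,\|\phi\|_1 .
\]
Both sides are continuous in $s$ by Lemma \ref{l:cont}, so the inequality holds for all $s\in G$. It follows that $\|\pi_sF-F\|_\infty\le\|s_*\lambda-\lambda\|_{TV}$. This tends to $0$ as $s\to e$, so $F$ is regular. \qed

\subsection{Proof of Theorem \ref{t:iff}}

\begin{lemma}\label{l:nec}
Let $X$ be generated by a near-flow on a probability space $(\Omega,\mu)$, with spectral functions $f_t$. If $X$ has a flow representation, then every function in $L^2(\mu)$ that is measurable with respect to $\sigma\{f_t,t\in G\}$ is an $L^2$-limit of regular functions.
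\end{lemma}

\begin{proof}
Let the flow representation live on $(\Omega',\mu')$ and the minimal one on $(\Omega_0,\mu_0)$. Proposition \ref{p:near} gives equivariant measure-preserving maps $\Phi:\Omega\to\Omega_0$ and $\Phi':\Omega'\to\Omega_0$. In particular, $\mu_0$ and $\mu'$ are probability measures. By Lemma \ref{l:radon}(ii) and Lemma \ref{l:transfer} with $J\phi=\phi\circ\Phi'$, the regular functions are dense in $L^2(\mu_0)$. Composition with $\Phi$ preserves regularity, and its range contains every square-integrable function of the $f_t$.
\end{proof}

Clearly (iii) implies (i) and (ii). Assume (i) or (ii), and take a near-flow on a probability space. Choose an injective Borel function $f_e$ with values in $[1,2]$, and define $X$ by \eqref{e:rep}. Since $f_e$ generates $\BB$, Lemmas \ref{l:nec} and \ref{l:radon}(i) show that the near-flow is isomorphic to a flow. This proves (iv).

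Now assume (iv), and let $T$ be the near-flow of the minimal representation of an admissible process. Realize $\Pi_\mu$ on its canonical standard probability space, and let $G$ act there by moving the atoms. These maps preserve the law of $\Pi_\mu$ and obey the group law almost surely. They form a near-flow, because bounded functions of finitely many counts $\Pi_\mu(B)$, $\mu(B)<\infty$, are dense in $L^2$, and
\[
\mathbb P\{\Pi_\mu(T_tB)\ne\Pi_\mu(B)\}\le\mu(T_tB\,\triangle\,B).
\]
By (iv) and Lemma \ref{l:radon}(ii), the regular functions of this near-flow are dense. The compensated integral $J\phi=\int\phi\,d(\Pi_\mu-\mu)$ is an equivariant isometry of $L^2$ spaces, and $\|J\phi\|_1\le2\|\phi\|_1$. Lemmas \ref{l:transfer} and \ref{l:radon}(i) now give (iii). \qed

\subsection{Proof of Theorem \ref{t:frechet}}

For a continuous seminorm $p$, let $E_p$ be the completion of $E/\ker p$.

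Suppose that $E$ is nuclear. Every neighborhood of $0$ contains the unit ball of a continuous Hilbert seminorm $p$, and there is a continuous Hilbert seminorm $q\ge p$ for which the canonical map $\iota:E_q\to E_p$ is Hilbert--Schmidt. Let $(e_k)$ be an orthonormal basis of $E_q$ and let $\zeta_k$ be independent standard normal variables. The series $\sum\zeta_k\iota e_k$ converges in $E_p$. By the Cameron--Martin theorem its law is quasi-invariant under $\iota(E_q)$, which contains the image of $E$. Lemma \ref{l:test}(ii) gives (ii), and Theorem \ref{t:main} gives (iii).

From now on, assume that $E$ is not nuclear. It remains to prove the last assertion of the theorem.

\emph{Step 1: the functionals.} Let $p_1\le p_2\le\cdots$ define the topology. Write $E_k=E_{p_k}$, and let $\|\cdot\|_k$ be the norm of $E_k'\subset E'$. Recall that a composition of two absolutely summing operators is nuclear, that adjoints of nuclear operators are nuclear, and that nuclear operators are absolutely summing \cite{DJT}.

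Suppose that for every $k$ some inclusion $E'_k\to E'_l$, $l>k$, is absolutely summing. Then for every $k$ some inclusion $E_k'\to E_n'$ is nuclear. The map $E_n\to E_k$ is a restriction of its adjoint, so it is absolutely summing. Composing two such maps shows that $E$ is nuclear, a contradiction.

So there is a $k$ such that for each $l>k$ we can find a finite family of functionals with $\sum|\xi(t)|\le2^{-l}p_k(t)$ for all $t$ and $\sum\|\xi\|_l\ge1$. Join these families into one sequence $(\xi_j)$. The norms $\|\cdot\|_l$ decrease with $l$, so
\begin{equation}\label{e:xi}
\sum_j|\xi_j(t)|\le p_k(t),\qquad\sum_j\sup_{t\in U}|\xi_j(t)|=\infty\quad\text{for every neighborhood $U$ of }0.
\end{equation}

\emph{Step 2: the near-flow.} For each $t$, the series $L_t(\theta)=\sum_j\theta_j\xi_j(t)$ converges almost surely, and its sum is Cauchy with scale at most $p_k(t)$. Hence $T_t(\theta,\varphi)=(\theta,\varphi+L_t(\theta))$ is a near-flow, and it generates the processes \eqref{e:cos}.

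Suppose that one of them has a flow representation. By Lemma \ref{l:nec}, $f_0=2+\cos\varphi$ is a limit of regular functions. So there is a regular $F$ whose Fourier coefficient
\[
g(\theta)=\frac1{2\pi}\int_0^{2\pi}F(\theta,\varphi)e^{-i\varphi}\,d\varphi
\]
satisfies $|g|>\delta>0$ on a set $B$ of positive probability. Choose a balanced neighborhood $U$ of $0$ on which $\|\pi_tF-F\|_\infty\le\delta$. The corresponding coefficient of $\pi_tF$ is $ge^{-iL_t}$, so $|e^{iL_t}-1|\le1$ a.e. on $B$ for each $t\in U$. Applying this to $rt$ for all rational $r\in[0,1]$ gives $|L_t|\le\pi/3<2$ a.e. on $B$.

\emph{Step 3: the contradiction.} By \eqref{e:xi}, choose $t_j\in U$ such that $a_j=|\xi_j(t_j)|$ satisfies $\sum a_j=\infty$. Let $C$ be the set of $\theta$ for which all the series $L_{t_j}(\theta)$ converge and have modulus at most $2$. By Step 2, $C$ has positive probability. By the Borel--Cantelli lemma, $a_j|\theta_j|>2$ infinitely often, almost surely.

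Condition on the moduli $|\theta_j|$. We find numbers $\beta_j>0$, with $a_j\beta_j>2$ infinitely often, such that
\[
C_\beta=\{\epsilon\in\{-1,1\}^\N:(\epsilon_j\beta_j)_j\in C\}
\]
has positive Bernoulli measure. Approximation by cylinder sets shows that, for all large $j$, the set $C_\beta$ contains two points that differ only in the $j$th sign. The corresponding values of $L_{t_j}$ differ by $2a_j\beta_j$. Thus $a_j\beta_j\le2$ for all large $j$, a contradiction. \qed

\subsection{Proof of Theorem \ref{t:diff}}\label{ss:diff}

Let $M$ be compact, of dimension $d\ge1$. We use the following standard facts \cite{EM,Pal}. For an integer $k>d/2+1$, the diffeomorphisms of Sobolev class $H^k$ form a Polish group $\DD^k$. It is also a smooth Hilbert manifold, with tangent space $H^k(TM)$ at the identity, and left composition with a smooth diffeomorphism is a smooth map on it. If a vector field $R(h)(x)$ is a smooth function of the $r$-jet of $h$ at $x$, and $k-r>d/2$, then $R:\DD^k\to H^{k-r}(TM)$ is smooth.

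We also use a special case of Ramer's theorem \cite{Ram}. Let $\gamma$ be a centered Gaussian measure of full support on a separable Hilbert space $B$, with Cameron--Martin space $\mathcal H$. If $\id+R$ is a $C^1$ diffeomorphism between open subsets of $B$, and $R$ is $C^1$ as a map into $\mathcal H$, then $\id+R$ and its inverse preserve $\gamma$-null sets. Ramer's hypotheses hold here because the inclusion $\mathcal H\subset B$ is Hilbert--Schmidt. The derivative of $R$ therefore restricts to a continuous family of Hilbert--Schmidt operators on $\mathcal H$, and $\id+DR$ is invertible on $\mathcal H$ by the Fredholm alternative.

Put $l=d+1$, fix an integer $s>d/2+1$, and write $\DD=\DD^{s+2l}$ and $B=H^s(TM)$. As $s$ varies, the neighborhoods of the identity in $\DD$ induce a neighborhood base in $\Diff(M)$. By Lemma \ref{l:test}(ii), it suffices to find a nonzero finite measure on $\DD$ that is quasi-invariant under left translations by $\Diff(M)$.

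\emph{Step 1: a chart.} Embed $M$ in $\R^N$, and let $p_x$ be the orthogonal projection onto $T_xM$. Choose finitely many smooth vector fields $v_j$ that span every tangent space, and let them differentiate vector- and matrix-valued functions entrywise. For $h\in\DD$, regard $a_h(x)=(dh(x))^{-1}p_{h(x)}$ as an $N\times N$ matrix. For a constant $\kappa$, define
\[
P(h)(x)=p_x\bigg[\sum_j\sum_{i=0}^l\binom{2l}{i}(v_j^ia_h)(v_j^{2l-i}h)+(-1)^l\kappa h\bigg](x).
\]
This is a smooth function of the $2l$-jet of $h$, so $P:\DD\to B$ is smooth.

Let $h$ be smooth and vary it with velocity $u$, where $u(x)\in T_{h(x)}M$. By the Leibniz formula,
\[
\sum_{i=0}^l\binom{2l}{i}(v_j^ia_h)(v_j^{2l-i}u)=v_j^{2l}(a_hu)-\sum_{i=l+1}^{2l}\binom{2l}{i}(v_j^ia_h)(v_j^{2l-i}u).
\]
The last sum involves at most $l-1$ derivatives of $u$. For $i\le l$, the variation of $v_j^ia_h$ involves at most $l+1$. Therefore
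\begin{equation}\label{e:DP}
DP(h)u=p\sum_jv_j^{2l}(a_hu)+\big(\text{a linear differential operator of order at most $l+1$ in }u\big).
\end{equation}
At $h=\id$ we have $a_hu=u$. Since $l+1<2l$, it follows that $(-1)^lDP(\id)=A_0+\kappa$, where $A_0$ does not depend on $\kappa$ and has the positive scalar principal symbol $\sum_j\langle\xi,v_j\rangle^{2l}$. By G\aa rding's inequality and elliptic regularity, $DP(\id):H^{s+2l}(TM)\to B$ is an isomorphism for large $\kappa$. Fix such a $\kappa$. Then $P$ maps an open neighborhood $\UU$ of the identity diffeomorphically onto an open subset of $B$.

\emph{Step 2: left translations in this chart.} For $g\in\Diff(M)$ put $R_g(h)=P(g\circ h)-P(h)$. If $h$ varies with velocity $u$, then $g\circ h$ varies with velocity $(dg\circ h)u$, and
\[
a_{g\circ h}\,(dg\circ h)u=a_hu.
\]
So the leading terms in \eqref{e:DP} cancel, and the variation of $R_g(h)(x)$ vanishes whenever the $(l+1)$-jet of $u$ at $x$ vanishes. Two invertible $2l$-jets at $x$ with the same $(l+1)$-jet are joined, in local coordinates, by a segment whose velocity has this property. Hence $R_g(h)(x)$ is a smooth function of the $(l+1)$-jet of $h$ alone. Consequently $R_g$ maps $\DD$ smoothly into $\mathcal H=H^{s+l-1}(TM)$.

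\emph{Step 3: the measure.} Since $l-1>d/2$, the inclusion $\mathcal H\subset B$ is Hilbert--Schmidt. Let $\gamma$ be the centered Gaussian measure on $B$ with Cameron--Martin space $\mathcal H$, and let $\nu$ be its pullback to $\UU$ under $P$. This is a nonzero finite measure. In the chart $P$, left translation by $g$ is $\id+R_g\circ P^{-1}$. By Ramer's theorem, the map
\[
g:\UU\cap g^{-1}\UU\to g\UU\cap\UU
\]
and its inverse preserve $\nu$-null sets.

Let $(g_n)$ be dense in $\Diff(M)$ and put $m=\sum2^{-n}(g_n)_*\nu$. Suppose that $m(C)=0$, and let $g\in\Diff(M)$. Each $h\in\UU$ satisfies $g_n^{-1}gh\in\UU$ for some $n$. The part of $\UU\cap g^{-1}C$ corresponding to a given $n$ is mapped by $g_n^{-1}g$ into the $\nu$-null set $\UU\cap g_n^{-1}C$. Thus $\nu(g^{-1}C)=0$ for every $g$, and so $m(g^{-1}C)=0$ for every $g$. This proves (i) for $\Diff(M)$. Closed subgroups are covered by Lemma \ref{l:test}(i).

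\emph{Step 4: current groups.} If $M$ is compact, then sending $\eta$ to the map $(x,y)\mapsto(x,\eta(x)y)$ embeds $C^\infty(M,S)$ as a topological group in $\Diff(M\times S)$. For general $M$, choose countably many coordinate parametrizations $\psi_n:(-2,2)^d\to M$ such that the sets $\psi_n((-1,1)^d)$ cover $M$. On the torus $\mathbb T^d=(\R/2\pi\Z)^d$ define
\[
\phi_n(\theta)=\psi_n(\sin\theta_1,\dots,\sin\theta_d).
\]
Each $\phi_n$ has a smooth right inverse over $\psi_n((-1,1)^d)$. Hence $\eta\mapsto(\eta\circ\phi_n)_n$ embeds $C^\infty(M,S)$ as a topological group in $C^\infty(\mathbb T^d,S)^\N$. Lemma \ref{l:test}(i) gives (ii). \qed

\subsection{Proof of Theorem \ref{t:levy}}

The group is a quotient of a Banach space by a discrete subgroup, like the exotic groups of Banaszczyk \cite{Ban}. Concentration comes from a spectral gap, as in Gromov and Milman \cite{GM}. The invariant measure is modelled on Kharazishvili's translation-invariant measure on $\R^\N$ \cite{Kha}, with Euclidean balls in place of intervals.

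Let $r(m)$ be the radius of the Euclidean ball of volume one in $\R^m$. Then $r(m)\ge1/2$ and $r(m)\to\infty$. For a lattice $\Lambda$, write $\Lambda^*$ for its dual and $\ell(\Lambda)$ for the length of its shortest nonzero vector.

\begin{lemma}\label{l:lattice}
Let $\Gamma$ be a lattice in a Euclidean space $E$, possibly $E=\{0\}$, and let $L>0$. There are an integer $m$ and a lattice $\Gamma'\subset E\oplus\R^m$ such that:
\begin{enumerate}
\item[(a)] $\Gamma'\cap E=\Gamma$;
\item[(b)] the projection of $\Gamma'$ onto $\R^m$ is a lattice $\Lambda$ with $\ell(\Lambda)>4r(m)$;
\item[(c)] $\ell(\Gamma'^*)>L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\ge2$ and $r=r(m)$. By Siegel's mean value theorem \cite{Sie}, a Haar-random lattice of covolume one has on average $2^{-m}$ nonzero points in the ball of radius $r/2$. Its dual has the same law. So there is a lattice $\Lambda_0$ of covolume one with $\ell(\Lambda_0)>r/2$ and $\ell(\Lambda_0^*)>r/2$. Put $\Lambda=8\Lambda_0$ and choose a basis $w_1,\dots,w_m$ of $\Lambda$.

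Let $u_1,\dots,u_m$ be independent and uniform in a fundamental parallelepiped of $\Gamma$. Let $\Gamma'$ be generated by $\Gamma$ and the vectors $(u_j,w_j)$. Then (a) and (b) hold. A vector $(y,y')$ lies in $\Gamma'^*$ exactly when
\[
y\in\Gamma^*\qquad\text{and}\qquad\langle y',w_j\rangle\equiv-\langle y,u_j\rangle\pmod1\quad\text{for all }j.
\]
If $y=0$, then $y'\in\Lambda^*$, and $\ell(\Lambda^*)>r/16$. For fixed $y\in\Gamma^*\setminus\{0\}$, the numbers $\langle y,u_j\rangle$ are independent and uniform modulo $1$. The solutions $y'$ then form a uniformly distributed coset of $\Lambda^*$, a lattice of covolume $8^{-m}$. The expected number of solutions with $|y'|\le L$ is $(8L/r)^m$. The number of $y\in\Gamma^*$ with $|y|\le L$ is finite and does not depend on $m$. Hence (c) holds with positive probability when $m$ is large.
\end{proof}

\emph{Step 1: the group.} Apply Lemma \ref{l:lattice} repeatedly, with $L=n$ at the $n$th stage. We obtain spaces $H_n=\R^{m_n}$, radii $r_n=r(m_n)$, and increasing lattices $\Gamma_n\subset E_n=H_1\oplus\dots\oplus H_n$ with $\ell(\Gamma_n^*)>n$. The projection $\Lambda_n$ of $\Gamma_n$ onto $H_n$ satisfies $\ell(\Lambda_n)>4r_n$.

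Let $E$ be the Banach space of sequences $h\in\prod H_n$ with $\|h\|=\sum|h_n|<\infty$, and let $\Gamma=\bigcup\Gamma_n$. By (a), $\Gamma\cap E_n=\Gamma_n$. If the last nonzero coordinate of an element of $\Gamma$ is the $n$th, then this coordinate lies in $\Lambda_n$ and has length greater than $2$. So $\Gamma$ is discrete, and $G=E/\Gamma$ is an abelian Polish group. We give it the quotient metric.

The tori $K_n=E_n/\Gamma_n$ increase and have dense union in $G$. On $E_n$ we have $\|h\|\le\sqrt n\,|h|$. So a $1$-Lipschitz function $\phi$ on $G$ is $\sqrt n$-Lipschitz on the flat torus $K_n$. The first positive eigenvalue of the Laplacian on this torus is $4\pi^2\ell(\Gamma_n^*)^2$, and hence
\[
\operatorname{Var}_{\sigma_n}(\phi)\le\frac{n}{4\pi^2n^2}.
\]
Apply this to $\phi_n=\operatorname{dist}(\cdot,A_n)$, where $\inf\sigma_n(A_n)>0$. The variances tend to $0$. So do the means, because $\phi_n$ vanishes on $A_n$. By Chebyshev's inequality, $G$ is a L\'evy group.

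\emph{Step 2: a measure invariant under $E$.} Let $B_n\subset H_n$ be the centered ball of radius $r_n$. The Borel set
\[
Y=\Big\{x\in\prod_nH_n:\limsup_n(|x_n|-r_n)\le0\Big\}
\]
is invariant under translations by $E$. On $Y_N=E_N\times\prod_{n>N}B_n\subset Y$, consider the product of the Lebesgue measures of the factors. Since $\vol B_n=1$, these measures are consistent. They define a non-atomic $\sigma$-finite measure $\nu$ on $Y$, carried by $\bigcup_NY_N$.

Let $h\in E$ and $C_n=B_n\cap(B_n+h_n)$. Every line parallel to $h_n$ meets $B_n\setminus C_n$ in length at most $|h_n|$. With $\omega_m$ the volume of the unit ball of $\R^m$, this gives
\[
1-\vol C_n\le|h_n|\,\omega_{m_n-1}\,r_n^{m_n-1}\le C|h_n|.
\]
Here $C$ is an absolute constant, since $\omega_{m-1}\omega_m^{-(m-1)/m}\to\sqrt e$ by Stirling's formula. Thus $\sum(1-\vol C_n)<\infty$.

The translate of $\nu$ by $h$ is given by the same construction with $B_n+h_n$ in place of $B_n$. By the Borel--Cantelli lemma, both $\nu$ and its translate are carried by the union of the sets $E_N\times\prod_{n>N}C_n$. On each of these sets, both equal the product of the Lebesgue measures of the factors. Hence $\nu$ is invariant under $E$.

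\emph{Step 3: the flow.} Since $\ell(\Lambda_n)>4r_n$, there is a Borel fundamental domain $F_n$ for $\Lambda_n$ that contains the ball of radius $2r_n$. Put $\Omega=Y\cap\prod F_n$.

Every $\Gamma$-orbit in $Y$ meets $\Omega$ exactly once. Indeed, if $x\in Y$, then $x_n\in F_n$ for all $n$ beyond some $N$. Subtract an element of $\Gamma_N$ to move the $N$th coordinate into $F_N$, then an element of $\Gamma_{N-1}$ to move the preceding coordinate into $F_{N-1}$, and so on. This ends in $\Omega$. Two distinct points of $\Omega$ cannot differ by an element of $\Gamma$, as one sees from its last nonzero coordinate.

Let $\rho:Y\to\Omega$ be the resulting reduction map. It is Borel because $\Gamma$ is countable. The formula
\[
T_hx=\rho(x+h)
\]
defines a Borel action of $E$ on $\Omega$, and $T_hx=x$ holds exactly when $h\in\Gamma$. Using a Borel section of $E\to G$, we obtain a free Borel action of $G$. Each $T_h$ is a bijection that is a translation by an element of $E$ on each of countably many Borel pieces. So it preserves $\mu=\nu|_\Omega$. Finally, $\mu(\Omega)\ge\nu(\prod B_n)=1$. This proves the first assertion of the theorem.

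\emph{Step 4: the processes.} Choose a positive injective Borel function $f_e\in L^2(\mu)$ and define $X$ by \eqref{e:rep}, as either a max-i.d. or an i.d. process. This is a minimal flow representation. By freeness, $f_t\ne f_e$ everywhere when $t\ne e$.

Suppose that $X$ is also generated by a Radon flow on $(\Omega',\mu')$. By Theorem \ref{t:KS}(ii), $\mu$ is an image of $\mu'$, so $\mu'$ is non-atomic. By the theorem of \cite{AR,HL} quoted after Theorem \ref{t:levy}, this flow fixes almost every point. Then $f'_t=f'_e$ a.e., and hence $f_t=f_e$ a.e., a contradiction. \qed

\begin{thebibliography}{99}
\small
\bibitem{AP} Avraham-Re'em, N. and Peterzil, G. (2026). Wasserstein stability and the nonsingular Borel lifting problem. arXiv:2606.03721.
\bibitem{AR} Avraham-Re'em, N. and Roy, E. (2024). Poissonian actions of Polish groups. arXiv:2403.19567.
\bibitem{AR26} Avraham-Re'em, N. and Roy, E. (2026). Ergodicity and weak mixing for group-indexed infinitely divisible stationary processes. arXiv:2601.17988.
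\bibitem{BHK} Balkema, A.A., de Haan, L. and Karandikar, R.L. (1993). Asymptotic distribution of the maximum of $n$ independent stochastic processes. \emph{J. Appl. Probab.} \textbf{30} 66--81.
\bibitem{Ban} Banaszczyk, W. (1991). \emph{Additive Subgroups of Topological Vector Spaces}. Lecture Notes in Math. \textbf{1466}. Springer.
\bibitem{BK} Becker, H. and Kechris, A.S. (1996). \emph{The Descriptive Set Theory of Polish Group Actions}. Cambridge Univ. Press.
\bibitem{DJT} Diestel, J., Jarchow, H. and Tonge, A. (1995). \emph{Absolutely Summing Operators}. Cambridge Univ. Press.
\bibitem{EM} Ebin, D.G. and Marsden, J. (1970). Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.} \textbf{92} 102--163.
\bibitem{GV} Gel'fand, I.M. and Vilenkin, N.Ya. (1964). \emph{Generalized Functions, Vol. 4}. Academic Press.
\bibitem{GTW} Glasner, E., Tsirelson, B. and Weiss, B. (2005). The automorphism group of the Gaussian measure cannot act pointwise. \emph{Israel J. Math.} \textbf{148} 305--329.
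\bibitem{GW} Glasner, E. and Weiss, B. (2005). Spatial and non-spatial actions of Polish groups. \emph{Ergodic Theory Dynam. Systems} \textbf{25} 1521--1538.
\bibitem{GM} Gromov, M. and Milman, V.D. (1983). A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} \textbf{105} 843--854.
\bibitem{HL} Hoareau, F. and Le Ma\^itre, F. (2024). Spatial models for boolean actions in the infinite measure-preserving setup. arXiv:2406.02401.
\bibitem{KS} Kabluchko, Z. and Stoev, S. (2016). Stochastic integral representations and classification of sum- and max-infinitely divisible processes. \emph{Bernoulli} \textbf{22} 107--142.
\bibitem{Kec} Kechris, A.S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\bibitem{Kha} Kharazishvili, A.B. (1984). On invariant measures in the Hilbert space. \emph{Bull. Acad. Sci. Georgian SSR} \textbf{114} 45--48.
\bibitem{KwS} Kwiatkowska, A. and Solecki, S. (2011). Spatial models of Boolean actions and groups of isometries. \emph{Ergodic Theory Dynam. Systems} \textbf{31} 405--421.
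\bibitem{Mac} Mackey, G.W. (1962). Point realizations of transformation groups. \emph{Illinois J. Math.} \textbf{6} 327--335.
\bibitem{Mar} Maruyama, G. (1970). Infinitely divisible processes. \emph{Theory Probab. Appl.} \textbf{15} 1--22.
\bibitem{MS} Moore, J.T. and Solecki, S. (2012). A Boolean action of $C(M,U(1))$ without a spatial model and a re-examination of the Cameron--Martin theorem. \emph{J. Funct. Anal.} \textbf{263} 3224--3234.
\bibitem{Mus} Mushtari, D.Kh. (1973). Certain general questions of the theory of probability measures in linear spaces. \emph{Theory Probab. Appl.} \textbf{18} 64--75.
\bibitem{Pal} Palais, R.S. (1968). \emph{Foundations of Global Non-linear Analysis}. Benjamin.
\bibitem{Ram} Ramer, R. (1974). On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} \textbf{15} 166--187.
\bibitem{Ros95} Rosi\'nski, J. (1995). On the structure of stationary stable processes. \emph{Ann. Probab.} \textbf{23} 1163--1187.
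\bibitem{Ros18} Rosi\'nski, J. (2018). Representations and isomorphism identities for infinitely divisible processes. \emph{Ann. Probab.} \textbf{46} 3229--3274.
\bibitem{Sha} Shavgulidze, E.T. (1997). Quasi-invariant measures on groups of diffeomorphisms. \emph{Proc. Steklov Inst. Math.} \textbf{217} 181--202.
\bibitem{Shi} Shimomura, H. (2001). Quasi-invariant measures on the group of diffeomorphisms and smooth vectors of unitary representations. \emph{J. Funct. Anal.} \textbf{187} 406--441.
\bibitem{Sie} Siegel, C.L. (1945). A mean value theorem in geometry of numbers. \emph{Ann. of Math.} \textbf{46} 340--347.
\end{thebibliography}

\end{document}
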